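\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{pro}[definition]{Proposition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\def\e{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}

\title[Mean curvature flow with elastic driving force]{Existence and
regularity of mean curvature flow with elastic driving force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study a coherent phase boundary in a periodic linearly elastic solid
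whose velocity is its mean curvature plus Eshelby's driving force. In every
dimension, and with no hypothesis on the convergence of energies, we prove
that the Allen-Cahn equation coupled with elasticity converges along
subsequences to a time-global integral Brakke solution, which is classical
at almost every point of multiplicity one. If the two phases have the same
moduli, the anisotropy, the misfit and the initial set of finite perimeter
are arbitrary. For a smooth initial set the moduli may differ slightly. The
main estimate bounds odd singular integrals on every time slice of the flow.
\end{abstract}
\maketitle

\section{Introduction}
A boundary between two phases of a solid is called coherent if the
displacement $u$ is continuous across it. When the two lattices do not fit,
such a boundary creates stress, and the stress in turn moves the boundary.
Let one phase occupy $E_t$ and let the body be in elastic equilibrium at each
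time. The gradient flow of surface area plus elastic energy is
\begin{equation}\label{law}
v=h+(\nu\cdot[\Sigma]\nu)\nu\ \ \mbox{on }\partial E_t.
\end{equation}
Here $v$ is the velocity vector, $h$ the mean curvature vector and $\nu$ the
outer unit normal. The matrix $\Sigma=\Psi I-(\nabla u)^{T}\partial_F\Psi$ is
Eshelby's tensor for the elastic energy density $\Psi$, and $[\Sigma]$ is its
outer value minus its inner value. This law and its phase field version are
standard models of martensitic transformations
\cite{eshelby,fried,gurtin,khach}. Without the elastic term \eqref{law} is the
mean curvature flow (MCF), so singularities must be expected.

We ask whether \eqref{law} has a solution for all time, whether the phase
field model converges to it, and how regular it is. Dondl and Bhattacharya
\cite{dondl} constructed solutions of a model of this type by time
discretization, under an additional convergence hypothesis on the
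approximations (compare \cite{luckhaus}). The difficulty is that the force is
a singular integral of order zero of $\chi_{E_t}$. There is no comparison
principle, the force is in general unbounded near singular points, and
$\nabla u$ jumps exactly where it has to be evaluated.

We answer these questions on the torus, in all dimensions, for phases with
equal elastic moduli. The elasticity tensor and the misfit are arbitrary, and
$E_0$ is any set of finite perimeter. We show that every limit of the phase
field model with well-prepared data is an integral Brakke solution of
\eqref{law}. Its density ratios and all $L^p$ norms, $p<\infty$, of the force
on the interface are bounded uniformly in time away from $t=0$. It is a
classical solution near almost every point of multiplicity one. For smooth
$E_0$ we also allow a small difference of moduli, with $p=2n$. As for the
MCF, the statement allows higher multiplicities. See Theorems
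\ref{existence}, \ref{regularity} and \ref{convergence}.

We describe the proof briefly. For a given Sobolev transport field, Liu, Sato
and Tonegawa \cite{lst} and Takasao and Tonegawa \cite{tt} close a loop between
two estimates: a perturbed form of the monotonicity formula of Huisken
\cite{huisken} and Ilmanen \cite{ilmanen} bounds the density ratios in terms
of the trace of the field, and the Meyers-Ziemer inequality bounds the trace
in terms of the density ratios. We use a loop of this kind, but density ratios
do not bound the trace of a singular integral. One needs quantitative
rectifiability \cite{david,azzam,girela}. We obtain it from the square term
of the monotonicity formula. That term is the square of an affine function of
the pole of the heat kernel. Integrating in the pole over a time slice
therefore measures the distance of the slice from a hyperplane. (The idea of
bounding Jones' $\beta$-numbers by the drop of a monotone quantity is due to
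Naber and Valtorta \cite{naber}.) With a theorem of Girela-Sarri\'on
\cite{girela}, this bounds odd singular integrals on each time slice of the
diffused interface. The bound depends only logarithmically on the size of
the force, and so the loop closes. The same bound yields the strong
convergence of the force which is needed for Brakke's inequality.

As for related work, Alber \cite{alber} derived asymptotic expansions for the
elastic Allen-Cahn model. For conserved dynamics with elasticity, Garcke and
Kwak \cite{garcke} obtained general varifold limits, Abels and Schaubeck
\cite{abels} proved convergence to smooth solutions, and Fusco, Julin and
Morini \cite{fusco} proved short time existence for surface diffusion. Without
elasticity, convergence of the Allen-Cahn equation to an integral Brakke flow
is due to Ilmanen \cite{ilmanen} and Tonegawa \cite{tonegawa2003}, and Soner
\cite{soner} treated the coupling with a temperature field. Mugnai and R\"oger
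\cite{mugnai2} allow general forcing terms for $n=2,3$, assuming an $L^2$ bound
on the diffused interface. To prove such a bound is the main task here.
Recently Liu and Tonegawa treated, in the plane, a critical Sobolev field
\cite{liu1} and the coupling with the Navier-Stokes equations \cite{liu2}. In
both cases the field is in $W^{1,2}$ and has no jump. We know of no earlier
density ratio bound, Brakke inequality or partial regularity theorem for
\eqref{law} past singularities.

Section 2 contains the definitions and the main results, and Section 3 the
phase field model. The density ratio bound is proved in Section 4, the
singular integral estimate in Section 5, and the bound on the force in Section
6. Section 7 concerns the limit measures and Section 8 the limit of the force.
The proofs are completed in Section 9, and Section 10 lists some remaining
questions.

\section{Preliminaries and main results}
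\subsection{Basic notation}
Let $n\geq2$ and $\Omega:=\R^n/\mathbb Z^n$. Functions and measures on $\Omega$
are identified with periodic ones on $\R^n$. Balls $B_r(x)$ are open balls of
$\R^n$, while $L^p$ norms and convolutions of periodic objects are taken over
$\Omega$. We write $\mu(\phi)=\int\phi\,d\mu$ and $a_\pm=\max\{\pm a,0\}$. A dot
denotes the inner product of vectors or of matrices, and the divergence of a
matrix is taken row by row. For a set $E$ of finite perimeter,
$\partial^*E$ is the reduced boundary and
$\|\nabla\chi_E\|=\Ha^{n-1}\lfloor_{\partial^*E}$; see \cite{afp}. We say that
$\mu$ has \emph{density ratios at most $D$} if $\mu(B_r(x))\leq Dr^{n-1}$ for
all $x$ and all $0<r\leq1$.

\subsection{Varifolds}
All varifolds are $(n-1)$-dimensional; see \cite{allard,brakke}. The weight of
$V$ is $\|V\|$ and its first variation is
$\delta V(X)=\int S\cdot\nabla X\,dV(x,S)$. The generalized mean curvature $h$,
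if it exists, is defined by $\delta V(X)=-\int h\cdot X\,d\|V\|$. A rectifiable
varifold is determined by its weight $\theta\Ha^{n-1}\lfloor_M$. It is integral
if $\theta$ is integer-valued and has unit density if $\theta=1$ a.e.\ on $M$.

\subsection{Elastic energy}
Fix an $n\times n$ matrix $A_0$ and a symmetric linear map $\C_0$ on
$n\times n$ matrices with
$\C_0(a\otimes\zeta)\cdot(a\otimes\zeta)>0$ for all $a,\zeta\neq0$. This holds
for every positive definite elasticity tensor. For a phase fraction
$z\in[0,1]$ and a matrix $F$ let
\[
\Psi(z,F):=\tfrac12\C(z)F\cdot F-A(z)\cdot F+w(z),
\]
where $\C,A,w$ are smooth and $\C(z)$ is symmetric. The \emph{contrast} is
\[
\kappa:=\|\C(z)-\C_0\|_{C^2([0,1])}+\|A(z)-zA_0\|_{C^2([0,1])}.
\]
The main example is $\Psi=\frac12\C(z)(F-z\bar F)\cdot(F-z\bar F)$ with
$\C(z)=(1-z)\C_0+z\C_1$, where $\bar F$ is the misfit and $A_0=\C_0\bar F$. Here
$\kappa=O(|\C_1-\C_0|)$, and $\kappa=0$ for equal moduli.

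For a matrix field $G$ let $\Gamma G:=\nabla u$, where $u$ is a periodic solution of
$\dv(\C_0\nabla u)=\dv G$. This Fourier multiplier is bounded on $L^p(\Omega)$
for $1<p<\infty$. For measurable $\chi:\Omega\to[0,1]$, the equilibrium
equation $\dv\partial_F\Psi(\chi,\nabla u)=0$ for periodic $u$ says that
$F=\nabla u$ satisfies $F=\Gamma(A(\chi)-(\C(\chi)-\C_0)F)$. We always assume
that $\kappa\leq1$ is so small, depending on $n$ and $\C_0$, that the $\C(z)$ are
uniformly elliptic and this map contracts $L^2$ and $L^{8n}$ by the factor
$\frac12$. Then the solution $F[\chi]$ is unique and
\begin{equation}\label{Fbound}
\|F[\chi]\|_{L^{8n}(\Omega)}\leq C,\qquad
\|F[\chi]-F[\tilde\chi]\|_{L^2(\Omega)}\leq C\|\chi-\tilde\chi\|_{L^4(\Omega)}.
\end{equation}
With $F=F[\chi]$ we put $\Sigma[\chi]:=\Psi(\chi,F)I-F^T\partial_F\Psi(\chi,F)$.

\subsection{Weak formulation of the motion}
If $E$ is smooth, then
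$\dv\Sigma[\chi_E]=(\nu\cdot[\Sigma]\nu)\nu\,\Ha^{n-1}\lfloor_{\partial E}$. The
left-hand side is a distribution for every measurable $E$. This leads to the
following definition.

\begin{definition}\label{gsdef}
Let $\{V_t\}_{t\geq0}$ be varifolds and $\{E_t\}_{t\geq0}$ sets in $\Omega$. Write
$\chi(\cdot,t)=\chi_{E_t}$ and $d\mu=d\|V_t\|dt$. We call $(V_t,E_t)$ a
\emph{generalized solution} of \eqref{law} if the following hold.
\begin{itemize}
\item[(a)] $V_t$ is integral for a.e.\ $t$. For each $t_*>0$ the density ratios
of $\|V_t\|$ are bounded uniformly for $t\geq t_*$.
\item[(b)] $\chi\in BV_{loc}(\Omega\times[0,\infty))\cap
C^{1/2}([0,\infty);L^1(\Omega))$, and $\|\nabla\chi_{E_t}\|\leq\|V_t\|$ for all $t$.
\item[(c)] For every $t>0$ there is a vector field $b(\cdot,t)$ with
$\dv\Sigma[\chi_{E_t}]=b\,\|V_t\|$. For a.e.\ $t$ it is normal to $\partial^*E_t$
and vanishes elsewhere, and $V_t$ has a generalized mean curvature $h$. Both $h$
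and $b$ are in $L^2_{loc}(\mu)$ on $\Omega\times(0,\infty)$.
\item[(d)] With $v:=h+b$, for $0<t_1<t_2$ and non-negative
$\phi\in C^1(\Omega\times[t_1,t_2])$,
\begin{equation}\label{brakkeineq}
\|V_t\|(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\!\int_\Omega
(\nabla\phi-\phi h)\cdot v+\partial_t\phi\ d\|V_t\|dt.
\end{equation}
\item[(e)] $\partial_t\chi+v\cdot\nabla\chi=0$ as measures on
$\Omega\times(0,\infty)$.
\end{itemize}
\end{definition}
When $\|V_t\|=\|\nabla\chi_{E_t}\|$ for a.e.\ $t$, (c) and (e) give a
distributional solution of \eqref{law} in the sense of \cite{luckhaus}.

\subsection{Main results}
We treat two cases.
\begin{itemize}
\item[(I)] $\kappa=0$ and $E_0\subset\Omega$ is a set of finite perimeter.
\item[(II)] $E_0\subset\Omega$ is open with smooth boundary and
$\kappa\leq\kappa_0$.
\end{itemize}
The constant $\kappa_0>0$ is fixed in Section 6. It depends only on
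$n,\C_0,A_0,E_0$ and an upper bound for $\|w\|_{C^2}$.

\begin{thm}\label{existence}
In both cases there is a generalized solution of \eqref{law} starting from
$E_0$, with $\|V_0\|=\|\nabla\chi_{E_0}\|$ and with the following properties.
\begin{enumerate}
\item For each $t_*>0$ we have
$\sup_{t\geq t_*}\|b(\cdot,t)\|_{L^p(\|V_t\|)}<\infty$. Here $p<\infty$ is arbitrary
in case (I), and $p=2n$ in case (II).
\item The energy $\mathcal E(t):=\|V_t\|(\Omega)+\int_\Omega
\Psi(\chi_{E_t},F[\chi_{E_t}])\,dx$ satisfies
\[
\mathcal E(t_2)+\int_{t_1}^{t_2}\!\!\int_\Omega|v|^2\,d\|V_t\|dt\leq\mathcal E(t_1)
\quad\mbox{for all }0\leq t_1<t_2,
\]
and $\|V_t\|\to\|V_0\|$ as $t\downarrow0$.
\item For a.e.\ $t$ and $\|V_t\|$ a.e.\ $x$, the multiplicity $\theta(x,t)$ is odd if
$x\in\partial^*E_t$ and even otherwise.
\item In case (II) the bounds in (1) and in Definition \ref{gsdef} (a) hold with
$t_*=0$, and $\|V_t\|=\|\nabla\chi_{E_t}\|$ for a.e.\ $t$ in some interval
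$(0,T_1)$.
\end{enumerate}
\end{thm}

\begin{definition}
A point $x\in\spt\|V_t\|$ is \emph{classical} if the following holds near
$(x,t)$ in space-time, for some $\alpha>0$. The sets $\spt\|V_s\|$ are graphs of
class $C^{2,\alpha}$ in space and $C^{1,\alpha/2}$ in time, $E_s$ is the region on
one side, $F[\chi_{E_s}]$ is H\"older continuous up to the graph from each side,
and \eqref{law} holds pointwise.
\end{definition}

\begin{thm}\label{regularity}
The solutions obtained in Theorem \ref{existence} have the following properties.
\begin{enumerate}
\item If $V_t$ has unit density in an open set $U$ for a.e.\ $t\in(t_1,t_2)$,
then for a.e.\ such $t$ the non-classical points of $U\cap\spt\|V_t\|$ form a
relatively closed set of zero $\Ha^{n-1}$ measure.
\item For a.e.\ $t>0$, $\Ha^{n-1}$ a.e.\ point with $\theta(x,t)=1$ is classical.
\end{enumerate}
\end{thm}

\section{Allen-Cahn equation with elastic term}
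\subsection{The model}
Let
\[
k(s):=6s(1-s),\qquad W:=\tfrac12k^2,\qquad\Phi(s):=\int_0^sk=3s^2-2s^3.
\]
These are the usual quartic potential and cubic interpolation, normalized so
that the surface tension $\Phi(1)$ is $1$. For $0<\e<\frac12$ and a function
$\varphi_\e$ set $\chi_\e:=\Phi(\varphi_\e)$, $F_\e:=F[\chi_\e]$ and
\[
e_\e:=\frac{\e|\nabla\varphi_\e|^2}{2}+\frac{W(\varphi_\e)}{\e},\quad
\xi_\e:=\frac{\e|\nabla\varphi_\e|^2}{2}-\frac{W(\varphi_\e)}{\e},\quad
h_\e:=\Delta\varphi_\e-\frac{W'(\varphi_\e)}{\e^2}.
\]
Let $\mu^\e_t:=e_\e(\cdot,t)\,dx$. The model is the gradient flow of
$\mathcal E_\e:=\int_\Omega e_\e+\Psi(\chi_\e,F_\e)\,dx$, namely
\begin{equation}\label{ac}
\e\partial_t\varphi_\e=\e h_\e+k(\varphi_\e)f_\e,
\end{equation}
where
\begin{equation}\label{force}
f_\e:=-\partial_z\Psi(\chi_\e,F_\e)\qquad(t\geq0).
\end{equation}
We let $\e$ run through a sequence tending to $0$. The initial data are smooth
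functions with values in $[0,1]$ such that, at $t=0$,
\begin{equation}\label{init}
\begin{gathered}
\e|\nabla\varphi_\e|\leq k(\varphi_\e),\qquad
\e^2|\nabla^2\varphi_\e|\leq c_0,\qquad\mu_0^\e(\Omega)\leq c_0,\\
\varphi_\e\to\chi_{E_0}\mbox{ in }L^1(\Omega),\qquad
\mu_0^\e\to\|\nabla\chi_{E_0}\|.
\end{gathered}
\end{equation}

In case (II) we take $\varphi_\e(\cdot,0):=q(d/\e)$. Here $q'=k(q)$ and $q(0)=\frac12$,
and $d$ is a fixed smooth truncation of the signed distance to $\partial E_0$,
positive in $E_0$, with $|\nabla d|\leq1$. Then \eqref{init} holds. In this case
we extend $\varphi_\e$ to $t<0$ as a function independent of time. The extension
solves \eqref{ac} with
\[
f_\e:=-\Delta d+\e^{-1}k'(\varphi_\e)(1-|\nabla d|^2)\qquad(t<0).
\]
Since $|\nabla d|=1$ near $\partial E_0$ and $e_\e\leq C\e^{-1}\exp(-12|d|/\e)$, we have
\begin{equation}\label{past}
\mu^\e_t\mbox{ has density ratios at most }C\mbox{ and }
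\|f_\e\|_{L^{2n}(\mu^\e_t)}\leq C\qquad(t<0).
\end{equation}
In case (I) any data with \eqref{init} are allowed. They exist by the same
construction, applied to smooth sets which approximate $E_0$ in $L^1$ and in
perimeter, and a diagonal argument.

\begin{thm}\label{convergence}
In cases (I) and (II), \eqref{ac} has a smooth solution on
$\Omega\times[0,\infty)$. Every sequence $\e\to0$ has a subsequence along which
$\mu_t^\e\to\|V_t\|$ as measures and $\chi_\e(\cdot,t)\to\chi_{E_t}$ in $L^1(\Omega)$
for all $t\geq0$, where $(V_t,E_t)$ has all the properties stated in Theorems
\ref{existence} and \ref{regularity}.
\end{thm}

Unless stated otherwise, constants $c,C>0$ depend only on $n,\C_0,A_0,c_0$, an
upper bound for $\|w\|_{C^2}$ and, in case (II), $E_0$. We often drop the index
$\e$ from $\varphi_\e$ and write $k$ for $k(\varphi_\e)$.

\subsection{Basic identities}
With $\mathbf T_\e:=e_\e I-\e\nabla\varphi\otimes\nabla\varphi$, direct computation
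gives
\begin{gather}
\dv\mathbf T_\e=-\e h_\e\nabla\varphi,\label{divT}\\
\dv\Sigma[\chi_\e]=-f_\e\nabla\chi_\e\qquad(t\geq0),\label{divS}\\
\frac{d}{dt}\mu^\e_t(\phi)=\int e_\e\partial_t\phi-\e\partial_t\varphi\,
(\phi h_\e+\nabla\phi\cdot\nabla\varphi)\,dx\label{local}
\end{gather}
for test functions $\phi(x,t)$. We also use
\begin{equation}\label{elem}
k^2/\e\leq2e_\e,\qquad|\nabla\chi_\e|\leq e_\e,\qquad
|\partial_t\chi_\e|^2\leq2e_\e\cdot\e|\partial_t\varphi|^2.
\end{equation}
The equilibrium equation and \eqref{ac} give
$\frac d{dt}\mathcal E_\e=-\int_\Omega\e|\partial_t\varphi|^2dx$. The elastic energy
is bounded by \eqref{Fbound}, so
\begin{equation}\label{energy}
\sup_t\mu_t^\e(\Omega)+\int_0^\infty\!\!\int_\Omega\e|\partial_t\varphi|^2\,dxdt\leq C.
\end{equation}

\subsection{The $\e$-scale estimate}
The comparison argument below is a variant of Modica's \cite{modica}, with a
correction term as in \cite{ht} and \cite[Section 4.3]{tt}.

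\begin{lem}\label{escale}
The solution exists for all time, $0\leq\varphi\leq1$, and at every time
\begin{equation}\label{grad}
\e\sup|\nabla\varphi|+\e^{\frac32}[\nabla\varphi]_{C^{1/2}}\leq C,\qquad
\xi_\e\leq\e^{\frac14}(e_\e+C).
\end{equation}
In particular $e_\e\leq C/\e$.
\end{lem}
\begin{proof}
By Schauder theory $\varphi\mapsto f_\e$ is a smooth map of $C^{j,1/2}$ into itself
near $[0,1]$-valued functions, for each $j$. The contraction principle gives a
smooth local solution, which continues as long as its $C^{1,1/2}$ norm is
bounded. Since $k(0)=k(1)=0$, the maximum principle gives $0\leq\varphi\leq1$.

Pass to the variables $x/\e$, $t/\e^2$. The equation becomes
$\partial_t\varphi-\Delta\varphi=-W'(\varphi)+R$ with $R=\e kf_\e$. By \eqref{Fbound},
on each ball of radius $2$ in these variables,
\[
\|F_\e\|_{L^{8n}}\leq C\e^{-\frac18},\qquad\|R\|_{L^{4n}}\leq C\e^{\frac34}.
\]
Duhamel's formula and \eqref{init} then bound $\|\varphi(\cdot,t)\|_{C^{1,1/2}}$
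uniformly. This proves global existence and the first estimate. The
equilibrium system now has coefficients bounded in $C^{1,1/2}$, so the interior
Schauder estimate gives $|F_\e|+|\nabla F_\e|\leq C\e^{-1/8}$. Hence
$|R|+|\nabla R|\leq\eta:=C\e^{3/4}$.

Put $\ell:=k+\eta$ and $P:=\frac12(|\nabla\varphi|^2-\ell(\varphi)^2)$, which is
negative at $t=0$. Suppose that $P$ reaches $0$ at some point for the first time.
There $|\nabla\varphi|=\ell$ and $\nabla^2\varphi\nabla\varphi=\ell k'\nabla\varphi$,
so $|\nabla^2\varphi|^2\geq(\ell k')^2$. As $|k'|\leq6$, at this point
\[
\begin{split}
0\leq\partial_tP-\Delta P&=-|\nabla^2\varphi|^2-W''\ell^2+\nabla\varphi\cdot\nabla R
+\ell k'(W'-R)+(k'^2+\ell k'')\ell^2\\
&\leq\ell\,(\ell^2k''-W''\ell+k'W'+7\eta)=\ell\eta\,(7-12\ell-k'^2).
\end{split}
\]
But $12k+k'^2=36-12k\geq18$, a contradiction. In the original variables we thus
have $\e|\nabla\varphi|\leq k+\eta$, and
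\[
\xi_\e\leq\frac{\eta k}{\e}+\frac{\eta^2}{2\e}\leq\e^{\frac14}\frac{k^2}{2\e}
+\eta^2\e^{-\frac54}\leq\e^{\frac14}(e_\e+C).\qedhere
\]
\end{proof}

\section{Monotonicity formula and density ratio upper bound}
\subsection{Monotonicity formula}
For a pole $(y,s)$ and $t<s$ write $\tau:=s-t$ and
\[
\rho=\rho_{(y,s)}(x,t):=\frac{1}{(4\pi\tau)^{\frac{n-1}2}}
\exp\Big(-\frac{|x-y|^2}{4\tau}\Big),\qquad
Z=Z_{(y,s)}:=\partial_t\varphi-\frac{(x-y)\cdot\nabla\varphi}{2\tau}.
\]
Space integrals containing $\rho$ are taken over $\R^n$. Equivalently, they are
integrals over $\Omega$ against the periodization $\bar\rho$ of $\rho$. For
$\tau\leq1$ we have $\bar\rho\leq C\tau^{(1-n)/2}$. If a measure $\mu$ has density ratios
at most $D\geq1$ and $\tau\leq1$, then a covering by balls of radius $\sqrt\tau$ and
H\"older's inequality give
\begin{equation}\label{gauss}
\int\rho\,d\mu\leq CD,\qquad
\int\rho g^2\,d\mu\leq CD\tau^{-\frac12}\|g\|_{L^{2n}(\mu)}^2.
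\end{equation}

\begin{pro}\label{mono}
Let \eqref{ac} hold for a.e.\ $t\in[t_0,t_1]$, and let $\mu_t^\e$ have density
ratios at most $D\geq1$ there. If $t_1+\e^2\leq s\leq t_0+1$, then
\begin{equation}\label{mono1}
\int\rho\,d\mu_t^\e\Big|_{t=t_0}^{t_1}+\int_{t_0}^{t_1}\!\!\int\rho\Big(\e Z^2+
\frac{(\xi_\e)_-}{2\tau}\Big)dxdt\leq\int_{t_0}^{t_1}\!\!\int\rho kf_\e Z\,dxdt
+CD\e^{\frac15}.
\end{equation}
If $\|g\|_{L^{2n}(\mu_t^\e)}\leq\Lambda$ for a.e.\ $t\in[t_0,t_1]$, then
\begin{equation}\label{mono2}
\int_{t_0}^{t_1}\!\!\int\rho kgZ\,dxdt\leq\frac12\int_{t_0}^{t_1}\!\!\int\e\rho Z^2\,dxdt
+CD\Lambda^2(s-t_0)^{\frac12}.
\end{equation}
\end{pro}
\begin{proof}
Put $N:=\nabla\varphi\cdot\nabla\rho/\rho$, so that $Z=\partial_t\varphi+N$ and
$h_\e+N=Z-kf_\e/\e$. By \eqref{local} and \eqref{divT},
\[
\frac d{dt}\int\rho\,d\mu^\e_t=\int e_\e\partial_t\rho-\e\rho Z(h_\e+N)+\e\rho N^2
+\mathbf T_\e\cdot\nabla^2\rho\,dx.
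\]
Since $\partial_t\rho+\Delta\rho=-\rho/(2\tau)$ and
$\nabla^2\rho=\nabla\rho\otimes\nabla\rho/\rho-\rho I/(2\tau)$, the right-hand side is
$\int\rho(-\e Z^2+kf_\e Z+\xi_\e/(2\tau))\,dx$. By \eqref{grad} and \eqref{gauss}, the
time integral of the term with $(\xi_\e)_+$ is at most $CD\e^{1/4}|\log\e|$. This
proves \eqref{mono1}. For \eqref{mono2}, use $kgZ\leq\frac12\e Z^2+g^2e_\e$ and
\eqref{gauss}.
\end{proof}

\subsection{The upper density ratio bound}
Our bound for $f_\e$ will depend on the density ratios. To avoid a circular
argument we use the energy structure of its main part. Let
\[
F_\e^0:=\Gamma(\chi_\e A_0),\qquad\cS\chi:=A_0\cdot\Gamma(\chi A_0),\qquad
R_\e:=f_\e-\cS\chi_\e+w'(\chi_\e)\quad(t\geq0).
\]
The symbol of $\cS$ is real, even, smooth and homogeneous of degree $0$. So $\cS$ is
self-adjoint, and its kernel is $O(|x|^{-n})$ away from the origin in a period
cell. If $\kappa=0$, then $R_\e=0$. Setting $\partial_t\varphi=0$ for negative times,
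define
\[
D(t):=1+\sup_{y\in\R^n,\ \e\leq r\leq1}r^{1-n}\Big(\mu_t^\e(B_r(y))+
\int_{t-r^2}^t\int_{B_r(y)}\e|\partial_t\varphi|^2\Big).
\]
Since $e_\e\leq C/\e$, the measure $\mu_t^\e$ has density ratios at most $CD(t)$.

\begin{lem}\label{commutator}
Let $0\leq t_0<t_1$, $t_1+\e^2\leq s\leq t_0+\tau_0$, $\tau_0\leq1$ and
$D:=\sup_{[t_0,t_1]}D(t)$. Then
\[
\Big|\int_{t_0}^{t_1}\!\!\int\rho k\,(\cS\chi_\e)Z\,dxdt\Big|\leq CD\tau_0^{\frac14}.
\]
\end{lem}
\begin{proof}
Write $\chi=\chi_\e$ and note that
$\rho kZ=\rho\,\partial_t\chi+\nabla\rho\cdot\nabla\chi$. For periodic $G$, H\"older's
inequality gives
\begin{equation}\label{bulk}
\int|G|\,(\tau^{-1}\rho+|\partial_t\rho|+|\nabla^2\rho|)\,dx\leq
C\tau^{-\frac34}\|G\|_{L^{2n}(\Omega)}.
\end{equation}
Let $\Sigma^0$ be Eshelby's tensor for the density $\frac12\C_0F\cdot F-zA_0\cdot F$.
Then $\dv\Sigma^0=-\cS\chi\,\nabla\chi$ and $\|\Sigma^0\|_{L^{2n}}\leq C$. Thus
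$\int\cS\chi\,\nabla\rho\cdot\nabla\chi=\int\Sigma^0\cdot\nabla^2\rho$, which contributes
at most $C\tau_0^{1/4}$. Next, by self-adjointness,
\[
2\int_\Omega\bar\rho\,\partial_t\chi\,\cS\chi=\frac d{dt}\int_\Omega\bar\rho\chi\cS\chi
-\int_\Omega\partial_t\bar\rho\,\chi\cS\chi
+\int_\Omega\partial_t\chi\,\big(\bar\rho\cS\chi-\cS(\bar\rho\chi)\big).
\]
The first two terms contribute at most $C\tau_0^{1/4}$ by \eqref{bulk}. Since
$0\leq\chi\leq1$, the absolute value of the last term is at most
\begin{equation}\label{comm}
C\int_{B_{\sqrt n}}|a|^{-n}\int_{\R^n}|\partial_t\chi(x,t)|\,|\rho(x,t)-\rho(x-a,t)|\,dx\,da.
\end{equation}
Split $[t_0,t_1]$ into the intervals $J_r$ on which $r^2/4<\tau\leq r^2$, where
$r=2^{-j}\sqrt{\tau_0}$, $j\geq0$. Only $r\geq\e$ occurs. By \eqref{elem} and the
definition of $D$, we have $\int_{J_r}\int_{B}|\partial_t\chi|\leq CDr^n$ for every ball
$B$ of radius $r$. Summing over a grid of such balls gives, for every $a$,
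\[
\int_{J_r}\!\int|\partial_t\chi|\,\big(\rho(x-a,t)+r|\nabla\rho(x-a,t)|\big)\,dxdt\leq CDr.
\]
So the integral of \eqref{comm} over $J_r$ is at most
$CD\int_{B_{\sqrt n}}|a|^{-n}\min\{r,|a|\}\,da\leq CDr^{1/2}$. Now sum over $j$.
\end{proof}

We use twice the following standard fact. If $Y\geq0$ is bounded on $[a,a']$ and
$m>0$, then
\begin{equation}\label{iter}
Y(t)\leq\frac{Y(t')}2+\frac{M}{(t-t')^{m}}\ \mbox{ for all }a\leq t'<t\leq a'
\quad\Longrightarrow\quad Y(a')\leq\frac{C(m)M}{(a'-a)^{m}}.
\end{equation}
To see this, iterate along $t_j=a+(3/4)^{j/m}(a'-a)$.

\begin{pro}\label{density}
There is $\e_0>0$ such that the following hold for $\e<\e_0$. In case (I),
$D(t)\leq C(1+t^{(1-n)/2})$ for all $t>0$. In case (II), if $T\geq0$ and
$\|R_\e\|_{L^{2n}(\mu_t^\e)}\leq1$ for $0\leq t<T$, then $D(t)\leq C$ for $t\leq T$. The
constants do not depend on $T$.
\end{pro}
\begin{proof}
Let $0<\tau_0\leq1$. Let $t\geq\tau_0$ in case (I) and $0\leq t\leq T$ in case (II). Put
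$D:=\sup_{[(t-\tau_0)_+,t]}D(\cdot)$. We claim that
\begin{equation}\label{linear}
D(t)\leq CL,\qquad L:=\tau_0^{\frac{1-n}2}+(\tau_0^{\frac14}+\e^{\frac15})D.
\end{equation}
Fix $y$ and $\e\leq r\leq1$. If $2r^2\geq\tau_0$, the quantity in the definition of
$D(t)$ is at most $C\tau_0^{(1-n)/2}$ by \eqref{energy}. Otherwise let $s:=t+r^2$ and
$t_0:=(s-\tau_0)_+$. Then $\int\rho\,d\mu_{t_0}^\e\leq C\tau_0^{(1-n)/2}$. This follows
from \eqref{energy} if $s\geq\tau_0$, and from \eqref{past} if $s<\tau_0$, which
happens only in case (II). The function $g:=f_\e-\cS\chi_\e=R_\e-w'(\chi_\e)$ has
$L^{2n}$ norm at most $C$ at times before $t$. So Proposition \ref{mono} and Lemma
\ref{commutator} give
\[
\int\rho\,d\mu_{t_1}^\e+\frac12\int_{t_0}^{t_1}\!\!\int\e\rho Z^2\leq CL
\qquad\mbox{for all }t_1\in[t_0,t].
\]
We have $(t-r^2)_+\geq t_0$. On $B_r(y)\times[(t-r^2)_+,t]$ we have $\rho\geq cr^{1-n}$
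and $\e|\partial_t\varphi|^2\leq2\e Z^2+r^{-2}e_\e$. This proves \eqref{linear}.

Fix $\tau_1\leq1$ and $\e_0$ so that the coefficient of $D$ in $CL$ is at most $\frac12$
for $\tau_0\leq\tau_1$ and $\e<\e_0$. In case (II), take $\tau_0=\tau_1$ and the supremum
over $t\in[0,T]$, which is finite. In case (I), fix any $T\geq1$ and apply \eqref{iter}
to $Y(t):=\sup_{[t,T]}D(\cdot)$ on $[0,a']$ for $a'\leq\tau_1$.
\end{proof}

\section{Singular integrals on the diffused interface}
\subsection{The estimate}
We call a real function $K\in L^1(\Omega)$ of mean zero an \emph{admissible kernel} if
its Fourier coefficients at $\zeta\neq0$ are the values of a function
$\hat K\in C^\infty(\R^n\setminus\{0\})$ which is odd and homogeneous of degree $-1$. Put
$\|K\|:=\|\hat K\|_{C^{n+3}(\mathbb S^{n-1})}$. A dyadic decomposition and Poisson summation
show that $K$ is odd and
\begin{equation}\label{kernel}
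|\nabla^jK(x)|\leq C(n)\|K\|\,|x|^{1-n-j}\qquad
(j=0,1,2,\ \ 0\neq x\in[-\tfrac12,\tfrac12]^n).
\end{equation}
The next theorem uses only \eqref{ac} and \eqref{grad}, and not the form
\eqref{force} of $f_\e$.

\begin{thm}\label{sio}
Let $D,\Lambda\geq2$ and $1<p<\infty$. Suppose that $\mu_t^\e$ has density ratios at most
$D$ for all $t\in[\hat t-\Lambda^{-1},\hat t\,]$, and that \eqref{ac} and
$\|f_\e\|_{L^{2n}(\mu_t^\e)}\leq\Lambda$ hold for a.e.\ such $t$. Then every admissible
kernel satisfies
\[
\|K*(g\mu_{\hat t}^\e)\|_{L^p(\mu^\e_{\hat t})}\leq C(p,D)\,(\log\Lambda)\,\|K\|\,
\|g\|_{L^p(\mu^\e_{\hat t})}\qquad\mbox{for all }g.
\]
\end{thm}

For a Radon measure $\lambda$ on $\R^n$ define
\begin{gather*}
\Theta_\lambda(x,r):=\frac{\lambda(B_r(x))}{r^{n-1}},\qquad
\beta_\lambda(x,r)^2:=\inf_P\frac1{r^{n+1}}\int_{B_r(x)}\dist(y,P)^2\,d\lambda(y),\\
J(\lambda):=\int\!\!\int_0^\infty\beta_\lambda(x,r)^2\,\Theta_\lambda(x,r)\frac{dr}r\,d\lambda(x),
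\end{gather*}
where $P$ ranges over affine hyperplanes. Note that $\beta_\lambda^2\leq\Theta_\lambda$. We
need the following known result.

\begin{thm}\label{GS}
Let $\lambda$ be a compactly supported measure with bounded Lebesgue density. Suppose
that $\Theta_\lambda\leq M$ and $J(\lambda\lfloor_U)\leq M\lambda(U)$ for all Borel sets $U$.
Let $K\in C^2(\R^n\setminus\{0\})$ be odd with $|\nabla^jK(x)|\leq|x|^{1-n-j}$ for
$j=0,1,2$. Then for $1<p<\infty$ the operator $g\mapsto K*(g\lambda)$ has norm at most
$C(n,p,M)$ on $L^p(\lambda)$.
\end{thm}
For $p=2$ this is the Main Lemma of Girela-Sarri\'on \cite{girela} combined with the
non-doubling $T(1)$ theorem \cite{tolsa}, as explained after that lemma. Other $p$
follow from \cite{ntv}. No lower density bound is required. The bounded Lebesgue density
only makes truncation of $K$ unnecessary.

\subsection{Estimate of the $\beta$-numbers}
\begin{pro}\label{beta}
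Under the assumptions of Theorem \ref{sio}, let $r_*:=(10\sqrt n\Lambda^2)^{-1}$. Every
measure $\lambda\leq\mu_{\hat t}^\e$ on $\R^n$ carried by a ball of radius $2r_*$ satisfies
$J(\lambda)\leq CD^2\lambda(\R^n)$.
\end{pro}
\begin{proof}
We have $\beta_\lambda^2\Theta_\lambda\leq\Theta_\lambda^2$. Also $\Theta_\lambda\leq Cr/\e$ for
$r<\e$, and $\Theta_\lambda\leq CD(r_*/r)^{n-1}$ for $r>r_*$. These ranges contribute at most
$CD^2\lambda(\R^n)$, so let $\e\leq r\leq r_*$. Put $s:=\hat t+\e^2$ and
\[
I_r:=[s-2r^2,s-r^2]\subset[\hat t-2r^2,\hat t\,],\qquad
a(x_0,r):=\frac1{r^{n+1}}\int_{I_r}\mu_t^\e(B_{3\sqrt nr}(x_0))\,dt.
\]

\emph{Step 1.} We show that the mass at time $\hat t$ was present a little earlier:
\begin{equation}\label{step1}
\Theta_\lambda(x_0,r)\leq Ca(x_0,r)+CD(\e^{\frac14}+\Lambda r^{\frac12}).
\end{equation}
We use a spherical barrier as in \cite{brakke}. For $t\in[\hat t-2r^2,\hat t\,]$ let
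\[
\psi:=\sigma(\varrho),\qquad\sigma(\varrho):=(2-\varrho)_+^3,\qquad
\varrho:=r^{-2}\big(|x-x_0|^2+2n(t-\hat t)\big).
\]
Then $\psi$ is supported in $B:=B_{3\sqrt nr}(x_0)$, and $\psi(\cdot,\hat t)\geq1$ on
$B_r(x_0)$. By \eqref{local}, \eqref{ac} and \eqref{divT},
\[
\frac d{dt}\mu_t^\e(\psi)=\int e_\e(\partial_t\psi-\Delta\psi)
+\e\nabla^2\psi\cdot(\nabla\varphi\otimes\nabla\varphi)-\e\psi h_\e^2
-kf_\e(\psi h_\e+\nabla\psi\cdot\nabla\varphi)\,dx.
\]
Here $\partial_t\psi-\Delta\psi=-\sigma''|\nabla\varrho|^2$ and
$\nabla^2\psi\leq\sigma''|\nabla\varrho|^2I$. So the sum of the first two terms is at most
$\sigma''|\nabla\varrho|^2\xi_\e$. With \eqref{elem} we get
\[
\frac d{dt}\mu_t^\e(\psi)\leq C\int_Br^{-2}(\xi_\e)_++(f_\e^2+r^{-1}|f_\e|)e_\e\,dx
\leq CDr^{n-3}(\e^{\frac14}+\Lambda^2r+\Lambda r^{\frac12}),
\]
where we used \eqref{grad} and H\"older's inequality. Since $\Lambda^2r\leq1$, integrating
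from $t$ to $\hat t$ and averaging over $t\in I_r$ gives \eqref{step1}.

\emph{Step 2.} For $y\in\R^n$ put
\[
\omega(y,r):=\int_{I_r}\!\int\rho_{(y,s)}\Big(\e Z_{(y,s)}^2+\frac{(\xi_\e)_-}{\tau}\Big)dxdt.
\]
Apply \eqref{mono1} and \eqref{mono2} with $g=f_\e$ on $[s-2r_*^2,\hat t\,]$. Since
$\Lambda^2r_*\leq1$, Fubini's theorem gives
\begin{equation}\label{step2}
\int_\e^{r_*}\omega(y,r)\frac{dr}r\leq CD\qquad\mbox{for every }y.
\end{equation}

\emph{Step 3.} Fix $(x,t)\in B\times I_r$. The function $y\mapsto Z_{(y,s)}(x,t)$ is affine
with gradient $\nabla\varphi(x,t)/(2\tau)$. If this gradient is not zero, $|Z_{(y,s)}(x,t)|$
equals $|\nabla\varphi(x,t)|/(2\tau)$ times the distance of $y$ from a hyperplane. Using also
$r^2\leq\tau\leq2r^2$, $\Theta_\lambda\geq\beta_\lambda^2$ and
$\e|\nabla\varphi|^2+(\xi_\e)_-\geq e_\e$, we find in all cases
\[
\int_{B_r(x_0)}\Big(\e Z_{(y,s)}^2+\frac{(\xi_\e)_-}\tau\Big)(x,t)\,d\lambda(y)
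\geq cr^{n-3}\beta_\lambda(x_0,r)^2\,e_\e(x,t).
\]
For $y\in B_r(x_0)$ we have $\rho_{(y,s)}\geq cr^{1-n}$ on $B\times I_r$. Integrating over
$B\times I_r$ therefore gives
\[
\beta_\lambda(x_0,r)^2\,a(x_0,r)\leq Cr^{1-n}\int_{B_r(x_0)}\omega(y,r)\,d\lambda(y).
\]
Together with \eqref{step1} and $\beta_\lambda^2\leq D$, this yields
\[
\beta_\lambda(x_0,r)^2\,\Theta_\lambda(x_0,r)\leq Cr^{1-n}\int_{B_r(x_0)}\omega(y,r)\,d\lambda(y)
+CD^2(\e^{\frac14}+\Lambda r^{\frac12}).
\]
Integrate with respect to $d\lambda(x_0)\,dr/r$ over $\e\leq r\leq r_*$. By Fubini's theorem,
$\lambda(B_r(y))\leq Dr^{n-1}$ and \eqref{step2}, the first term gives at most
$CD^2\lambda(\R^n)$. So does the second, because
$\e^{1/4}|\log\e|+\Lambda r_*^{1/2}\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sio}]
Assume $\|K\|=1$. With a smooth radial cut-off write $K=K_1+K_2$ in the period cell, where
$K_1$ is supported in $B_{r_*}$ and $K_2$ vanishes in $B_{r_*/2}$. By \eqref{kernel},
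$\int_\Omega|K_2(x-y)|\,d\mu^\e_{\hat t}(y)\leq CD\log\Lambda$ for every $x$, and Schur's test
bounds this part. The kernel $K_1$, regarded on $\R^n$, is odd and satisfies the bounds
\eqref{kernel}. Cover $\Omega$ by balls $B_{r_*}(x_j)$ whose doubles have bounded overlap.
On $B_{r_*}(x_j)$ the convolution with $K_1$ involves only
$\lambda_j:=\mu^\e_{\hat t}\lfloor_{B_{2r_*}(x_j)}$. By Proposition \ref{beta}, Theorem \ref{GS}
applies to $\lambda_j$ with $M=CD^2$. Sum the $p$-th powers over $j$.
\end{proof}

\section{Trace estimate for the elastic force}
\subsection{An integral equation on the interface}
By a \emph{layer operator} we mean an operator
\[
\cQ g(x):=\sum_{j=1}^n\int_\Omega K_j(\chi_\e(y,t);x-y)\,g(y)\,\partial_j\chi_\e(y,t)\,dy,
\]
or a matrix of such operators, where each $z\mapsto K_j(z;\cdot)$ is a $C^1$ family of
admissible kernels independent of $\e$ and $t$. Put
$|\cQ|:=\sum_j\sup_z(\|K_j(z;\cdot)\|+\|\partial_zK_j(z;\cdot)\|)$. Write
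\[
K_j(\chi_\e(y,t);\cdot)=K_j(0;\cdot)+\int_0^1\partial_zK_j(z;\cdot)\,
\mathbf 1_{\{\chi_\e(y,t)>z\}}\,dz
\]
and recall that $|\nabla\chi_\e|\leq e_\e$. Under the assumptions of Theorem \ref{sio} we
obtain
\begin{equation}\label{layer}
\|\cQ g\|_{L^p(\mu_{\hat t}^\e)}\leq C(p,D)(\log\Lambda)\,|\cQ|\,\|g\|_{L^p(\mu_{\hat t}^\e)}.
\end{equation}

\begin{lem}\label{represent}
There are layer operators with $|\cP^0|\leq C$ and $|\cP|+|\cQ|\leq C\kappa$ such that
\[
F^0_\e=\cP^01,\qquad F_\e=F_\e^0+\cP1+\cQ F_\e.
\]
\end{lem}
\begin{proof}
Write $\chi=\chi_\e$, $F=F_\e=\nabla u$ and $L_z:=\dv(\C(z)\nabla\,\cdot\,)$. Fix $x$ and
indices $i,l$, and let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis. Let $G_z$ be a
periodic solution of $L_zG_z=(\delta_x-1)\mathbf e_i$. The entries of $\nabla G_z(y)$ are
admissible kernels evaluated at $x-y$. Their norms are at most $C$, and the norms of
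their first two $z$-derivatives are at most $C\kappa$. Define
\[
Y(z,\cdot):=(\C(z)F)^T\partial_lG_z+(\C(z)\nabla G_z)^T\partial_lu
-(\C(z)F\cdot\nabla G_z)\,\mathbf e_l.
\]
For fixed $z$ the symmetry of $\C(z)$ gives, as distributions,
\[
\dv Y(z,\cdot)=L_zu\cdot\partial_lG_z+(\delta_x-1)F_{il}.
\]
So the flux of $Y(z,\cdot)$ out of $B_r(x)$ tends to $F_{il}(x)$ as $r\to0$. The same holds
for $y\mapsto Y(\chi(y),y)$, which differs from $Y(\chi(x),y)$ by $O(|x-y|^{2-n})$. Apply
the divergence theorem to this field outside $B_r(x)$ and use $\int_\Omega F_{il}=0$. We get
\[
F_{il}(x)=-\int_\Omega\big(L_zu\cdot\partial_lG_z+\partial_zY\cdot\nabla\chi\big)
\big|_{z=\chi(y)}\,dy.
\]
The equilibrium equation says that $L_zu|_{z=\chi}=(A'(\chi)-\C'(\chi)F)\nabla\chi$. For
$\kappa=0$ the formula becomes $F^0_{il}(x)=-\int A_0\nabla\chi\cdot\partial_lG^0\,dy$, where
$G^0$ corresponds to $\C_0$. This defines $\cP^0$. In general, let $\cP1$ be the difference
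between $-\int A'(\chi)\nabla\chi\cdot\partial_lG_{\chi(y)}\,dy$ and this term. The remaining
terms are linear in $F$, and each contains $\C'$ or $\partial_z\nabla G_z$. They define
$\cQ F$.
\end{proof}

\subsection{Closing the estimate}
\begin{thm}\label{trace}
There is $\kappa_0>0$ with the following property. Let $t_*>0$ and $p<\infty$ in case (I),
and let $t_*=0$ and $p=2n$ in case (II). Then, uniformly for $\e<\e_0$ and $t\geq t_*$, the
density ratios of $\mu_t^\e$ and the norms $\|f_\e\|_{L^p(\mu_t^\e)}$ are bounded. The
assumptions of Theorem \ref{sio} hold at all $\hat t\geq t_*$ with fixed $D$ and $\Lambda$,
and the operator $\cQ$ of Lemma \ref{represent} has norm at most $\frac12$ on
$L^{4n}(\mu_t^\e)$.
\end{thm}
\begin{proof}
\emph{Case (I).} Here $\cQ=0$ and $f_\e=A_0\cdot\cP^01-w'(\chi_\e)$. Let $t_*\leq1\leq T$, and
let constants depend on $t_*$. By Proposition \ref{density} the density ratios are bounded
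for $t\geq t_*/2$. Put $Y(t):=\sup_{t\leq\hat t\leq T}\|f_\e\|_{L^{2n}(\mu_{\hat t}^\e)}$, which is
finite. For $t_*/2\leq t'<t\leq t_*$, \eqref{layer} applies at every $\hat t\in[t,T]$ with
$\Lambda=Y(t')+(t-t')^{-1}$. Thus
\[
Y(t)\leq C\log\Lambda\leq\tfrac12Y(t')+C(t-t')^{-1}.
\]
By \eqref{iter}, $Y(t_*)$ is bounded independently of $\e$ and $T$. Using this with $t_*/2$ in
place of $t_*$, we obtain fixed $D$ and $\Lambda$, and \eqref{layer} gives the bound for
every $p$.

\emph{Case (II).} Let $\Lambda\geq3$ exceed the constant in \eqref{past}. Let $T$ be the
largest number in $[0,\infty]$ such that
\begin{equation}\label{boot}
\|f_\e\|_{L^{2n}(\mu_t^\e)}\leq\Lambda\quad\mbox{and}\quad\|R_\e\|_{L^{2n}(\mu_t^\e)}\leq1
\qquad\mbox{for }0\leq t<T.
\end{equation}
Take a finite $\hat t\in[0,T]$. By Proposition \ref{density} and \eqref{past},
\eqref{layer} holds at $\hat t$ with a constant $D$ independent of $\Lambda$ and $\kappa$. If
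$\kappa\log\Lambda$ is small, $\cQ$ has norm at most $\frac12$ on $L^{4n}(\mu_{\hat t}^\e)$. Lemma
\ref{represent} then gives, in this space,
\[
\|F_\e^0\|+\|F_\e\|\leq C\log\Lambda,\qquad\|F_\e-F_\e^0\|\leq C\kappa\log^2\Lambda.
\]
Since
$R_\e=A_0\cdot(F_\e-F_\e^0)+(A'(\chi_\e)-A_0)\cdot F_\e-\frac12\C'(\chi_\e)F_\e\cdot F_\e$, it
follows that
\[
\|R_\e\|_{L^{2n}(\mu_{\hat t}^\e)}\leq C\kappa\log^2\Lambda,\qquad
\|f_\e\|_{L^{2n}(\mu_{\hat t}^\e)}\leq C\log\Lambda.
\]
First fix $\Lambda$ with $C\log\Lambda<\Lambda$. Then fix $\kappa_0$ so small that the
requirement on $\kappa\log\Lambda$ holds and $C\kappa_0\log^2\Lambda<1$. If $T$ were finite,
both inequalities in \eqref{boot} would be strict at $t=T$. By continuity they would hold
beyond $T$. Hence $T=\infty$.
\end{proof}

From now on $t_*$ is as in Theorem \ref{trace}, and constants may depend on it. By
\eqref{energy} and Theorem \ref{trace}, the measures
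\begin{equation}\label{pi}
\pi^\e:=\big(\e|\partial_t\varphi|^2+(1+f_\e^2)e_\e\big)\,dxdt
\end{equation}
are uniformly bounded on $\Omega\times[t_*,T]$ for each $T$. By \eqref{ac} so are
$\e h_\e^2\,dxdt$. By \eqref{local}, for $\phi\in C^1(\Omega)$,
\begin{equation}\label{bv}
\int_{t_1}^{t_2}\Big|\frac d{dt}\mu_t^\e(\phi)\Big|\,dt\leq
C\int_{\Omega\times[t_1,t_2]}|\phi|+|\nabla\phi|\ d\pi^\e.
\end{equation}

\section{Rectifiability and integrality of limit measures}
\subsection{Compactness at a fixed time}
Let $\nu_\e:=\nabla\varphi_\e/|\nabla\varphi_\e|$, and let $\nu_\e:=\mathbf e_n$ where
$\nabla\varphi_\e=0$. Let $V^\e_t$ be the varifold with weight $\mu^\e_t$ and tangent planes
$\nu_\e^\perp$. By \eqref{divT},
\begin{equation}\label{firstvar}
\delta V_t^\e(X)=\int\e h_\e\nabla\varphi\cdot X+\xi_\e\,(\nu_\e\otimes\nu_\e)\cdot\nabla X\,dx.
\end{equation}
In this subsection the time is fixed and is omitted. Integrality under an $L^2$ curvature
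bound is due to R\"oger and Sch\"atzle \cite{roger} for $n=2,3$, and to the recent preprint of
Freguglia and Inversi \cite{freguglia} for all $n$. Parity statements of the following kind
are in \cite{ht,tt}. We include a proof, which is short because \eqref{grad} is available.

\begin{pro}\label{static}
Let $\varphi_\e:\Omega\to[0,1]$ be smooth and satisfy \eqref{grad}. Suppose that the density
ratios of $\mu^\e$ and the integrals $\int_\Omega\e h_\e^2\,dx$ are bounded, that
$\mu^\e\to\mu$, and that $\chi_\e\to\chi_E$ in $L^1$. Then $\int_\Omega|\xi_\e|\,dx\to0$, $\mu$ is the
weight of an integral varifold $V$, and $V^\e\to V$. The multiplicity is odd on
$\partial^*E$ and even elsewhere, $\mu$ a.e. Moreover
$\int|h|^2d\mu\leq\liminf\int\e h_\e^2\,dx$.
\end{pro}
\begin{proof}
It suffices to argue along subsequences. We may assume that $|\xi_\e|\,dx\to\bar\xi\leq\mu$
and $\alpha^\e:=\e|h_\e||\nabla\varphi|\,dx\to\alpha$.

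\emph{Step 1.} For $0<\gamma\leq\frac14$ let $N_\gamma^\e:=\{\varphi\notin[\gamma,1-\gamma]\}$. Let
$g(s)$ equal $s$ on $[0,\gamma]$ and $s-1$ on $[1-\gamma,1]$, and be affine in between. Then
$W'g\geq0$ and $g'\geq-4\gamma$ on $[0,1]$, while $W'g\geq W$ and $g'=1$ on the two outer
intervals. For non-negative $\phi\in C^1(\Omega)$,
\[
\int\phi\Big(\e g'|\nabla\varphi|^2+\frac{W'g}{\e}\Big)dx
=-\int\e g\,(\phi h_\e+\nabla\phi\cdot\nabla\varphi)\,dx=O(\e^{\frac12}).
\]
Hence
\begin{equation}\label{tails}
\limsup_{\e\to0}\int_{N^\e_\gamma}\phi\,d\mu^\e\leq8\gamma\,\mu(\phi).
\end{equation}

\emph{Step 2.} For $j\geq4$ let $G_j^\e$ be the set of $y\notin N_{1/j}^\e$ with
$\alpha^\e(B_r(y))\leq j\mu^\e(B_r(y))$ for all $r<\frac14$. By \eqref{tails} and the Besicovitch
covering theorem, $\limsup\mu^\e(\Omega\setminus G_j^\e)\leq C/j$. Let $G_j$ be the closed set of
accumulation points of sequences $y_\e\in G_j^\e$. A compact subset of $\Omega\setminus G_j$ has
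a neighborhood which misses $G_j^\e$ for small $\e$. So $\mu(\Omega\setminus G_j)\leq C/j$.

For $y\in G_j^\e$ put $\Theta(r):=r^{1-n}\mu^\e(B_r(y))$. Integrating
$\dv(\mathbf T_\e(x-y))$ over $B_r(y)$ and using \eqref{grad} gives
\[
\Theta'(r)\geq-\frac1{r^n}\int_{B_r(y)}\xi_\e\,dx-\frac{\alpha^\e(B_r(y))}{r^{n-1}}
\geq\frac1{r^n}\int_{B_r(y)}|\xi_\e|\,dx-j\Theta(r)-\frac{C\e^{\frac14}}r.
\]
Also $\Theta(\e)\geq c(j)>0$ by the gradient bound. Multiply by $\exp(jr)$, integrate from
$\e$, and let $\e\to0$. For every $y\in G_j$, and thus for $\mu$ a.e.\ $y$, we obtain
\[
\liminf_{r\to0}r^{1-n}\mu(B_r(y))>0,\qquad\int_0^{1/4}r^{-n}\bar\xi(B_r(y))\,dr<\infty.
\]
So $d\bar\xi/d\mu=0$ a.e., that is, $\bar\xi=0$. By \eqref{firstvar}, any limit $V$ of $V^\e$
has a generalized mean curvature with the stated bound. By Allard's theorem
\cite[5.5]{allard} it is rectifiable, and therefore determined by $\mu$.

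\emph{Step 3.} At $\mu$ a.e.\ $y$, $V$ has a tangent plane with some multiplicity $\theta>0$,
$\alpha(B_r(y))=O(r^{n-1})$, and the blow-ups of $\chi_E$ converge to a function $\chi_\infty$.
This function is the characteristic function of one side of the plane if
$y\in\partial^*E$, and is the constant $0$ or $1$ otherwise \cite[3.59, 3.61]{afp}. Take the
plane to be $\{x_n=0\}$ and write $x=(x',x_n)$. Fix $\gamma$, blow up at $y$, and choose a
diagonal sequence, for which we keep the notation. It satisfies the first bound in
\eqref{grad}, and on $U:=(-2,2)^n$ we have $\mu^\e\to\theta\Ha^{n-1}\lfloor_{\{x_n=0\}}$ and
\[
\alpha^\e(U)+\int_U|\xi_\e|+\e|\nabla'\varphi|^2+|\varphi-\chi_\infty|\,dx\to0,\qquad
\mu^\e(U\cap N_\gamma^\e)\leq C(n)\theta\gamma.
\]
Let $m_\e(x'):=\int\eta(x_n)e_\e\,dx_n$, where $\eta\in C_c^\infty((-2,2);[0,1])$ equals $1$ on
$[-1,1]$. Then $m_\e\to\theta$ as distributions. The first $n-1$ rows of \eqref{divT} give
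$\nabla m_\e=\dv X_\e+Y_\e$ with $X_\e,Y_\e\to0$ in $L^1$. We now argue as in Allard's strong
constancy lemma \cite{allard2}. For a cut-off $\phi(x')$ we have
$\nabla(\phi m_\e)=\dv(\phi X_\e)+\tilde Y_\e$ with $\tilde Y_\e$ bounded in $L^1$. On the torus
$\R^{n-1}/4\mathbb Z^{n-1}$, the function $\phi m_\e$ minus its mean equals
\[
\Delta^{-1}\dv\dv(\phi X_\e)+\Delta^{-1}\dv\tilde Y_\e.
\]
The first term tends to $0$ as a distribution and, by the weak $(1,1)$ inequality, in
measure. The second is precompact in $L^1$. So $m_\e\to\theta$ in measure on $(-1,1)^{n-1}$.

By Chebyshev's inequality we can choose $x'_\e\in(-1,1)^{n-1}$ with $m_\e(x_\e')\to\theta$ such
that, on the segment $\{x_\e'\}\times(-2,2)$,
\[
\int|\xi_\e|+\e|\nabla'\varphi|^2+|\varphi-\chi_\infty|\,dx_n+\int_{|x_n|>\frac12}e_\e\,dx_n\to0,\qquad
\int_{N_\gamma^\e}e_\e\,dx_n\leq C(n)\theta\gamma.
\]
Since $|\nabla\chi_\e|\leq e_\e$, the values $\varphi(x'_\e,\pm1)$ tend to the values of
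$\chi_\infty$ on the two sides. As a function of $x_n/\e$, the quantity
$\e^2(\partial_n\varphi)^2-k^2=2\e\xi_\e-\e^2|\nabla'\varphi|^2$ is uniformly H\"older continuous
and tends to $0$ in $L^1$. So it tends to $0$ uniformly, and for small $\e$ we have
$\partial_n\varphi\neq0$ wherever $\varphi\in[\gamma,1-\gamma]$. The part of
$\{x_\e'\}\times[-1,1]$ outside $N_\gamma^\e$ thus consists of some number $l_\e$ of intervals,
each mapped monotonically onto $[\gamma,1-\gamma]$. This number is odd if and only if
$y\in\partial^*E$. Finally
$0\leq e_\e-k|\partial_n\varphi|\leq|\xi_\e|+\e|\nabla'\varphi|^2$, so
\[
\big|\theta-l_\e\big(\Phi(1-\gamma)-\Phi(\gamma)\big)\big|\leq C(n)\theta\gamma+o(1).
\]
As $\gamma$ is arbitrary, $\theta$ is an integer of the stated parity.
\end{proof}

\subsection{The limit measures}\label{limits}
By \eqref{bv} and Helly's theorem, along a subsequence $\mu_t^\e\to\mu_t$ for every $t\geq0$.
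From now on $d\mu^\e:=d\mu_t^\e dt$ and $d\mu:=d\mu_tdt$. By \eqref{elem} and \eqref{energy},
\[
\int_\Omega|\nabla\chi_\e|\,dx\leq C,\qquad
\int_{t_1}^{t_2}\!\!\int_\Omega|\partial_t\chi_\e|\,dxdt\leq C(t_2-t_1)^{\frac12}.
\]
So we may assume that $\chi_\e\to\chi$ in $C([0,T];L^p(\Omega))$ for all $T,p<\infty$. Since
$\int W\leq C\e$, we have $\chi(\cdot,t)=\chi_{E_t}$ for some sets $E_t$, and Definition
\ref{gsdef} (b) holds.

Let $H_\e(t):=\int_\Omega\e h_\e^2\,dx$, which is bounded in $L^1(t_*,T)$. By Fatou's lemma
and Proposition \ref{static}, for a.e.\ $t$ the measure $\mu_t$ is the weight of an integral
varifold $V_t$ with the parity property, and $h\in L^2_{loc}(\mu)$. At the other times let
$V_t$ be any varifold with weight $\mu_t$. Using a metric for varifold convergence, put
$d_\e(t):=\dist(V_t^\e,V_t)+\int_\Omega|\xi_\e|\,dx$. For each $M$, Proposition \ref{static}
gives $d_\e\mathbf 1_{\{H_\e\leq M\}}\to0$ a.e., and $\{H_\e>M\}\cap(t_*,T)$ has measure at most
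$C(T)/M$. So $d_\e\to0$ locally in measure. After passing to a further subsequence,
\begin{equation}\label{varconv}
V_t^\e\to V_t\quad\mbox{and}\quad\int_\Omega|\xi_\e|\,dx\to0\qquad\mbox{for a.e.\ }t.
\end{equation}

By \eqref{Fbound}, $\Sigma[\chi_\e(\cdot,t)]\to\Sigma[\chi_{E_t}]$ in $L^1(\Omega)$ and
$\mathcal E_\e(t)\to\mathcal E(t)$ for every $t$. By \eqref{divS}, \eqref{elem} and Theorem
\ref{trace}, for every $t\geq t_*$,
\begin{equation}\label{b}
-f_\e\nabla\chi_\e\,dx\to\dv\Sigma[\chi_{E_t}]=b\,\mu_t,\qquad\|b\|_{L^p(\mu_t)}\leq C(p).
\end{equation}
Multiply \eqref{ac} by $-\nabla\varphi$ and use \eqref{firstvar}, \eqref{varconv} and
\eqref{b}. With $v=h+b$ we get
\begin{equation}\label{v}
-\e\partial_t\varphi\nabla\varphi\,dxdt\to v\,\mu\qquad\mbox{on }\Omega\times(0,\infty).
\end{equation}
Since $\e|\nabla\varphi|^2dxdt\to\mu$, the Cauchy-Schwarz inequality and duality show that, for
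continuous $\phi\geq0$ and $0\leq t_1<t_2$,
\begin{equation}\label{lsc}
\int_{t_1}^{t_2}\!\!\int_\Omega\phi|v|^2\,d\mu_tdt\leq\liminf_{\e\to0}
\int_{t_1}^{t_2}\!\!\int_\Omega\phi\,\e|\partial_t\varphi|^2\,dxdt.
\end{equation}

\section{Convergence of the elastic force}
Brakke's inequality requires the limit of the product $f_\e\partial_t\chi_\e$. The second
factor converges only weakly, and the first varies by order one across the interface. We
show that $f_\e$ is nevertheless close, in a strong sense, to a function of $(x,t,\chi_\e)$.

\subsection{Strong approximation}
Fix $I=(t_*,T)$ with $t_*>0$. Norms in this section are taken over $\Omega\times I$. Let
$1<p<\infty$. We call a sequence $g_\e$ \emph{$p$-approximable} if for each $\eta>0$ there is
$G\in C(\Omega\times\bar I\times[0,1])$ with
\[
\limsup_{\e\to0}\|g_\e-G(\cdot,\chi_\e)\|_{L^p(\mu^\e)}\leq\eta.
\]
We may always take $G$ smooth. Such sequences form a linear space, which is closed under
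the seminorm $\limsup\|\cdot\|_{L^p(\mu^\e)}$. By Theorem \ref{trace}, the bounds of Theorem
\ref{sio} and \eqref{layer} hold on $L^p(\mu^\e)$ uniformly in $\e$.

\begin{lem}\label{approx}
Layer operators map $p$-approximable sequences to $p$-approximable sequences.
\end{lem}
\begin{proof}
Let $K$ be admissible and $G$ continuous. Since $K\in L^r(\Omega)$ for some $r>1$ and
$\chi_\e\to\chi$ in $C(\bar I;L^{r'})$,
\begin{equation}\label{compact}
K*G(\cdot,\chi_\e)\mbox{ converges uniformly to a continuous function.}
\end{equation}
By \eqref{layer}, and by approximating $K_j(z;\cdot)$ in $C^1$ with Bernstein polynomials in
$z$, it suffices to treat $K*(\partial_zG(\cdot,\chi_\e)\partial_j\chi_\e)$ with one kernel $K$
and smooth $G$. Put $z_\e:=G(\cdot,\chi_\e)$. By the chain rule and \eqref{compact} we are
reduced to $\mathcal Mz_\e$, where $\mathcal M:=K*\partial_j$. The same reduction shows that
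$\mathcal Mz_\e$ is bounded in $L^{2p}(\mu^\e)$.

The symbol $m$ of $\mathcal M$ is even and homogeneous of degree $0$. Let $a$ be a unit vector
and $P_a$ the projection onto $a^\perp$. On the sphere, $m-m(a)$ vanishes at $\pm a$. The
components of $P_a\zeta$ give coordinates near $\pm a$ and have no other common zero. By
Hadamard's lemma and a partition of unity,
$m(\zeta)-m(a)=2\pi i\hat K_a(\zeta)\cdot P_a\zeta$ with $\hat K_a$ smooth and homogeneous of
degree $-1$. We may replace $\hat K_a$ by its odd part. Thus
\begin{equation}\label{division}
\mathcal Mz_\e=m(a)\Big(z_\e-\int_\Omega z_\e\,dx\Big)+K_a*(P_a\nabla z_\e),
\end{equation}
where $K_a$ is a vector of admissible kernels, bounded independently of $a$.

Let $\eta>0$, and let $\nu$ be a unit normal of $V_t$. By the Besicovitch covering theorem at
Lebesgue points of $\nu\otimes\nu$, there are finitely many disjoint open space-time balls
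$U_l\subset\Omega\times I$ and unit vectors $a_l$ with
\[
\mu\big((\Omega\times I)\setminus\cup_lU_l\big)<\eta,\qquad
\sum_l\int_{U_l}|P_{a_l}\nu|^p\,d\mu<\eta.
\]
Choose $\phi_l,\psi_l\in C_c^\infty(U_l;[0,1])$ with $\psi_l=1$ near $\spt\phi_l$ and
$\int(1-\sum\phi_l)\,d\mu<\eta$. By H\"older's inequality,
$\limsup\|(1-\sum\phi_l)\mathcal Mz_\e\|_{L^p(\mu^\e)}\leq C\eta^{1/(2p)}$. In
$\phi_l\mathcal Mz_\e$ we use \eqref{division} with $a=a_l$. Its first term is $p$-approximable.
In the second we write
\[
\nabla z_\e=\nabla\big((1-\psi_l)z_\e\big)+\big(\nabla_x(\psi_lG)\big)(\cdot,\chi_\e)
+\psi_l\,\partial_zG(\cdot,\chi_\e)\nabla\chi_\e.
\]
The contribution of the first summand converges uniformly on $\spt\phi_l$ to a continuous
function, because $K_{a_l}$ is smooth away from the origin. So does that of the second, by
\eqref{compact}. For the third, Theorem \ref{sio} and \eqref{varconv} give
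\[
\limsup_{\e\to0}\sum_l\big\|\phi_l\,K_{a_l}*(\psi_l\,\partial_zG\,P_{a_l}\nabla\chi_\e)
\big\|^p_{L^p(\mu^\e)}
\leq C\lim_{\e\to0}\sum_l\int\psi_l^p|P_{a_l}\nu_\e|^p\,d\mu^\e\leq C\eta.
\]
The $\phi_l$ have disjoint supports and $C$ does not depend on $\eta$. This proves the lemma.
\end{proof}

\subsection{The work of the elastic force}
The argument for the next lemma is that of Mugnai and R\"oger \cite{mugnai1}.

\begin{lem}\label{transport}
$\partial_t\chi+v\cdot\nabla\chi=0$ on $\Omega\times I$.
\end{lem}
\begin{proof}
Let $D\chi=(\nabla\chi,\partial_t\chi)$. By \eqref{elem} and \eqref{energy} we have
$\|D\chi\|=g\mu$ for some $g\in L^2(\mu)$. Also $\|D\chi\|$ is $\Ha^n$ restricted to the
space-time reduced boundary. By \eqref{local}, \eqref{v} and the bound on $\pi^\e$, the
distribution $\sigma:=\dv_{x,t}((v,1)\mu)$ is a finite measure. For $\|D\chi\|$ a.e.\ point $X$,
the reduced boundary has an approximate tangent hyperplane $P\subset\R^{n+1}$, $g(X)>0$, $X$ is
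a $\mu$-Lebesgue point of $g$ and $v$, and $|\sigma|$ has finite upper $n$-dimensional density.
Blow up at $X$ by the same factor in space and time. Then $(v,1)\mu$ converges to
$g(X)^{-1}(v(X),1)\Ha^n\lfloor_P$, and this measure is divergence free. So $(v(X),1)\in P$,
which is the claim.
\end{proof}

\begin{pro}\label{work}
On $\Omega\times I$ the measure $b\mu$ is a scalar function times $\nabla\chi$, and
$f_\e\partial_t\chi_\e\,dxdt\to(b\cdot v)\mu$.
\end{pro}
\begin{proof}
By Lemma \ref{represent} and Theorem \ref{trace},
$F_\e=\sum_{j\geq0}\cQ^j(\cP^0+\cP)1$, and the series converges in $L^{4n}(\mu^\e)$ uniformly
in $\e$. By Lemma \ref{approx}, $F_\e$ is $4n$-approximable. Since $f_\e$ is a quadratic
polynomial in $F_\e$ with coefficients depending continuously on $\chi_\e$, it is
$2$-approximable.

Choose smooth $G_l$ with $\limsup\|f_\e-G_l(\cdot,\chi_\e)\|_{L^2(\mu^\e)}\leq1/l$. Put
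$\tilde G_l(\cdot,z):=\int_0^zG_l(\cdot,z')\,dz'$ and $\bar G_l:=\tilde G_l(\cdot,1)$. Since $\chi$
takes only the values $0$ and $1$,
\[
G_l(\cdot,\chi_\e)D\chi_\e=D\big(\tilde G_l(\cdot,\chi_\e)\big)-(D\tilde G_l)(\cdot,\chi_\e)
\to D(\bar G_l\chi)-\chi D\bar G_l=\bar G_lD\chi.
\]
Define $b_l$ by $b_l\mu=-\bar G_l\nabla\chi$. The space components, \eqref{b} and \eqref{elem}
give $\|b-b_l\|_{L^2(\mu)}\leq1/l$. This proves the first claim. By Lemma \ref{transport}, the
time component of the limit is $\bar G_l\partial_t\chi=(b_l\cdot v)\mu$. By \eqref{elem} and
\eqref{energy},
\[
\limsup_{\e\to0}\int_{\Omega\times I}|f_\e-G_l(\cdot,\chi_\e)|\,|\partial_t\chi_\e|\,dxdt\leq C/l.
\]
Letting $l\to\infty$ proves the second claim.
\end{proof}

\section{Proof of the main theorems}
We show that the limit $(V_t,E_t)$ of Section \ref{limits} has all the stated properties.
With Lemma \ref{escale}, this also proves Theorem \ref{convergence}. We first note that
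Proposition \ref{mono} and Theorem \ref{trace} give, in the limit,
\begin{equation}\label{limitmono}
\int\rho_{(y,s)}\,d\mu_t\Big|_{t=t_0}^{t_1}\leq C(s-t_0)^{\frac12}
\qquad(t_*\leq t_0<t_1<s\leq t_0+1).
\end{equation}
If $\mu_{t_1}$ has a tangent plane at $y$ with multiplicity $\theta(y,t_1)$, letting
$s\downarrow t_1$ yields
\begin{equation}\label{theta}
\theta(y,t_1)\leq\int\rho_{(y,t_1)}(\cdot,t_0)\,d\mu_{t_0}+C(t_1-t_0)^{\frac12}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{existence}]
Properties (a), (b), (c) and (e) of Definition \ref{gsdef}, and (1) and (3) of the theorem,
are contained in Theorem \ref{trace}, Section \ref{limits}, Lemma \ref{transport} and
Proposition \ref{work}. For (d), \eqref{local} and \eqref{ac} give
\[
\mu_t^\e(\phi)\Big|_{t=t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega e_\e\partial_t\phi
-\phi\,\e|\partial_t\varphi|^2-\e\partial_t\varphi\nabla\varphi\cdot\nabla\phi
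+\phi f_\e\partial_t\chi_\e\ dxdt.
\]
The space integrals of the last two terms are bounded in $L^2$ in time, so no mass
concentrates at $t_1$ or $t_2$. By \eqref{v}, \eqref{lsc} and Proposition \ref{work},
\[
\mu_t(\phi)\Big|_{t=t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\!\int_\Omega\partial_t\phi-\phi|v|^2
+\nabla\phi\cdot v+\phi\,b\cdot v\ d\mu_tdt.
\]
Since $v-b=h$, this is \eqref{brakkeineq}.

The inequality in (2) follows from the energy identity, $\mathcal E_\e\to\mathcal E$ and
\eqref{lsc}. The elastic energy is continuous in $t$ by \eqref{Fbound}, so
$\limsup_{t\downarrow0}\mu_t(\Omega)\leq\mu_0(\Omega)$. By (b) and the lower semicontinuity of
perimeter, $\liminf_{t\downarrow0}\mu_t(U)\geq\mu_0(U)$ for open $U$. Hence $\mu_t\to\mu_0$.

In case (II) Theorem \ref{trace} holds with $t_*=0$. Since $\partial E_0$ is smooth, the
right-hand side of \eqref{theta} with $t_0=0$ is less than $2$ for all $y$ and all small $t_1$.
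So $V_t$ has unit density for a.e.\ small $t$, and (3) gives $\|V_t\|=\|\nabla\chi_{E_t}\|$. This
proves (4).
\end{proof}

For regularity we use the partial regularity theorems of Kasai and Tonegawa \cite{kasai} and of
Tonegawa \cite{tonegawa2014}, stated in Section 3 of each paper. They concern a family of
varifolds in a space-time cylinder which has unit density for a.e.\ $t$ and bounded density
ratios, and which satisfies \eqref{brakkeineq} with $v=h+b^\perp$, where $b^\perp$ is the normal
part of a given field $b$.
\begin{itemize}
\item[(R1)] Suppose that $\int\|b\|_{L^p(\|V_t\|)}^q\,dt<\infty$, where $2\leq p<\infty$,
$2<q<\infty$ and $\varsigma:=1-\frac{n-1}p-\frac2q>0$. Then for a.e.\ $t$ and $\Ha^{n-1}$ a.e.\
$x\in\spt\|V_t\|$, the supports near $(x,t)$ are graphs of parabolic class $C^{1,\varsigma}$.
\item[(R2)] If $b$ is parabolically $\alpha$-H\"older continuous, the same holds with
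$C^{2,\alpha}$, and the normal velocity of these graphs equals $h+b^\perp$ pointwise.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{regularity}]
(1) The field $b$ is normal to $V_t$ for a.e.\ $t$, so (R1) applies with $p=2n$ and $q=4$.
Consider a small cylinder in which the supports are $C^{1,\varsigma}$ graphs $M_t$. By Theorem
\ref{existence} (3), $\|V_t\|=\|\nabla\chi_{E_t}\|$ there for a.e.\ $t$. So $\chi_{E_t}$ is constant on
each side of $M_t$, with different values. By continuity in $L^1$, $E_t$ is the same side for
all $t$. By the estimate of Li and Nirenberg \cite[Theorem 1.1]{li} for elliptic systems with
piecewise H\"older coefficients and $C^{1,\varsigma}$ interfaces, $F:=F[\chi_{E_t}]$ is $C^{\alpha'}$
up to $M_t$ on each side in a smaller cylinder, uniformly in $t$, for some $\alpha'>0$. Let
$F^\pm$ be the two traces.

Take $x\in M_t$ and $x'\in M_{t'}$ with $|x-x'|+|t-t'|^{1/2}=\delta$ small. By \eqref{Fbound} and
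Definition \ref{gsdef} (b), $\|F(\cdot,t)-F(\cdot,t')\|_{L^2}\leq C\delta^{1/4}$. Let
$r:=\delta^{1/(4n)}$. On each side there is a ball of radius $r$, within distance $Cr$ of $x$, which
lies on that side at both times. Averaging over it gives
\[
|F^\pm(x,t)-F^\pm(x',t')|\leq Cr^{\alpha'}+Cr^{-\frac n2}\delta^{\frac14}
=C\delta^{\frac{\alpha'}{4n}}+C\delta^{\frac18}.
\]
Eshelby's tensor is divergence free in each phase, so $b=[\Sigma]\nu$ holds $\mu$ a.e.\ in the
cylinder. This field is H\"older continuous on the graphs, and we extend it constantly in the
vertical direction. Now (R2) shows that for a.e.\ $t$ almost every point of $M_t$ is classical.
Countably many such cylinders cover all points given by (R1). Being classical is an open
condition, so (1) follows.

(2) By (1) and a countable covering, it suffices to show that $\mu$ a.e.\ point $(x_0,t_0)$ with
$\theta=1$ has a space-time neighborhood in which $V_t$ has unit density for a.e.\ $t$. Let $\pi$ be
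a subsequential limit of the measures \eqref{pi}, and put
$Q_r:=B_r(x_0)\times(t_0-r^2,t_0+r^2)$. Since $\mu(Q_r)\leq Cr^{n+1}$ locally uniformly in the
center, Vitali's covering lemma shows that $\pi(Q_r)=O(r^{n+1})$ at $\mu$ a.e.\ point. Take such a
point at which $\mu_{t_0}$ has a tangent plane of multiplicity $1$. For $\phi\in C_c^1(\R^n)$ and
$\phi_r:=\phi((\cdot-x_0)/r)$, \eqref{bv} gives
\[
|\mu_{t_0}(\phi_r)-\mu_{t_0-r^2}(\phi_r)|=O(r^n).
\]
So the blow-ups of $\mu_{t_0-r^2}$ at scale $r$ converge to the same plane. By the density ratio
bound,
\[
\int\rho_{(x_0,t_0)}(\cdot,t_0-r^2)\,d\mu_{t_0-r^2}\to1\qquad\mbox{as }r\to0.
\]
Fix a small $r$ and apply \eqref{theta} with initial time $t_0-r^2$. Its right-hand side is
continuous in $(y,t_1)$, and hence is less than $2$ near $(x_0,t_0)$. By integrality, $V_t$ has unit
density there for a.e.\ $t$.
\end{proof}

\section{Final remarks}
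\subsection{Higher multiplicity}
We do not prove that $\|V_t\|=\|\nabla\chi_{E_t}\|$ for all times, nor do we prove uniqueness. By
Definition \ref{gsdef} (c), the elastic force on a part of odd multiplicity $\theta$ is divided by
$\theta$, and $v=h$ on a part of even multiplicity. It remains open here whether such parts can
arise from smooth initial data.

\subsection{Large contrast}
In case (II) the constant $\kappa_0$ does not depend on time, but it does depend on $E_0$. It is
needed both to invert $I-\cQ$ and to bound $R_\e$. For large contrast the strain near a conical
point of the interface may be so singular that the elastic energy in $B_r$ is not small compared
with $r^{n-1}$. We do not know whether the density ratios remain bounded in that regime.

\end{document}
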